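\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Ground states in Hilbert spaces without symmetry or nondegeneracy, and applications to elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Berestycki--Lions minimization problem for maps from $\R^d$ into a Hilbert space without imposing radial symmetry, and prove that every minimizer is radial. The potential is only weakly lower semicontinuous, may be unbounded below, and may have a degenerate local minimum even when $d=2$. We then consider a heteroclinic orbit $e$ which minimizes the action locally but not globally. We construct a solution of $\Delta u=\nabla W(u)$ in $\R^{d+1}$ having least energy among all nontrivial solutions asymptotic to $e$. For $d=2$ we remove both the symmetry and the nondegeneracy assumed by Arkoudis and Smyrnelis: it suffices that the local minimum be strict up to translations. An example shows that strictness cannot be omitted.
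\end{abstract}

\section{Introduction}

This paper has two parts. The first concerns the constrained minimization problem of Berestycki and Lions for maps $U:\R^d\to\HH$, where $\HH$ is a Hilbert space. Given a potential $\WW$ on $\HH$ with $\WW(0)=0$, let
\[
K(U)=\frac12\int_{\R^d}\|\nabla U\|^2,\qquad P(U)=-\int_{\R^d}\WW(U).
\]
One minimizes $K$ under the constraint $P\ge1$ if $d\ge3$, and among nontrivial maps with $P\ge0$ if $d=2$. Minimizers were obtained in \cite{BL,BGK} for $\HH=\R$, and by Brezis and Lieb \cite{BrL} for $\HH=\R^m$. Their radial symmetry was proved by Lopes \cite{Lopes} using unique continuation, and by Mari\c s \cite{Maris} and Byeon, Jeanjean and Mari\c s \cite{BJM} when all minimizers are $C^1$.

Arkoudis and Smyrnelis \cite[Theorems 1 and 2]{AS} treated weakly lower semicontinuous potentials in infinite dimension, under three restrictions. The competitors are radial, $\WW$ is bounded below, and for $d=2$ one has $\WW(h)\ge\alpha\|h\|^2$ near $0$. These theorems are used in the same form in their recent work \cite{AS2}. Theorems \ref{th3} and \ref{th2} below remove the three restrictions. For $d=2$, they also allow the local minimum to be a noncompact orbit of a symmetry group. Theorem \ref{thsym} shows that all minimizers are radial, so the radial minimizers of \cite{AS,AS2} minimize among all maps. No Euler--Lagrange equation or $C^1$ regularity is available in this setting. We therefore combine the reflections of \cite{Lopes,Maris} with a direct comparison in a thin wedge.

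The second part concerns the system
\begin{equation}\label{system}
\Delta u=\nabla W(u),\qquad u:\R^d\times\R^k\to\R^m,\qquad x=(y,t).
\end{equation}
Given a solution $e=e(t)$, the problem posed in \cite{AS} is to find a solution $u\ne e$ of least renormalized energy such that $u-e\to0$ at infinity. Writing $u(y,\cdot)=e+U(y)$ leads to the problem above in $\HH=L^2(\R^k;\R^m)$. In \cite[Theorems 4 and 9]{AS} this is carried out for a heteroclinic orbit $e$ which is a local, but not global, minimizer of the action. The solution found there has least energy among solutions radial in $y$. For $d=2$, it is further assumed that $W$ is invariant under the reflection exchanging the wells, that all maps are equivariant, and that $e$ is a nondegenerate minimum in the equivariant class.

Our results on this problem are the following.
\begin{itemize}
\item For $d=2$, it suffices that the local minimum $e$ be strict up to translations (Theorem \ref{th2g}). No symmetry of $W$, and no rate of growth of the action near $e$, is needed.
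\item Without strictness, \eqref{system} may have no solution in $\R^3$ asymptotic to $e$ other than $e$ itself (Proposition \ref{counter}).
\item In every dimension $d\ge2$, our solution has least energy among \emph{all} nontrivial solutions asymptotic to the heteroclinic, and all ground states are radial in $y$ (Theorems \ref{th3g} and \ref{th2g}).
\item For $d\ge3$, existence and symmetry hold for every $k\ge1$, provided the limits of $e$ at infinity are minimal solutions (Theorem \ref{th3g}). For heteroclinics and $d\ge7$, linear stability can replace local minimality (Corollary \ref{cor7}).
\end{itemize}

The main difficulty is the translation invariance when $d=2$. As observed in \cite{AS}, maps with values in the curve of translates of $e$ make the original minimization problem degenerate. We exclude these maps from the admissible class, and obtain a solution such that $u(y,\cdot)$ approaches $e(\cdot-\tau(|y|))$ for some function $\tau$. Finite energy alone does not force $\tau$ to converge. The same issue arises for the heteroclinic double layers of \cite{ABG,Sch}, where $\tau$ is controlled by symmetry or by nondegeneracy (see also \cite{Fusco,MS,Sm}). Here we show that a locally minimizing heteroclinic admits a calibration in a tube around it. This is a local version of the geodesic distance for the metric $\sqrt{2W}\,|du|$ used in \cite{FT,St}. The calibration defines a position of the layer. By a Hamiltonian identity of the type introduced by Gui \cite{Gui}, the derivative of this position is bounded by the energy density, and is therefore integrable.

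\section{Existence and symmetry of ground states in Hilbert spaces}\label{sec2}

Let $\HH$ be a real separable Hilbert space with norm $\|\cdot\|$. Throughout this section we assume:
\begin{itemize}
\item[\textbf{(H1)}] $\WW:\HH\to(-\infty,+\infty]$ is sequentially weakly lower semicontinuous, and $\WW(0)=0$.
\end{itemize}
In particular, $\WW$ is Borel and bounded below on bounded sets. We write $\WW=\WW^+-\WW^-$.

Let $G$ be a group of affine isometries of $\HH$ which preserve $\WW$, and whose orbit $Z=\{g(0):g\in G\}$ is sequentially weakly closed. The function $\rho=\dist(\cdot,Z)$ is $G$-invariant, $1$-Lipschitz and sequentially weakly lower semicontinuous. For $U\in H^1_{loc}(\R^d;\HH)$ we have $\rho(U)\in H^1_{loc}(\R^d)$ and $|\nabla\rho(U)|\le\|\nabla U\|$. The trivial group, for which $\rho(h)=\|h\|$, is always allowed, and it is the only one we use when $d\ge3$.

Both existence proofs rest on the next lemma, which follows the concentration-compactness ideas of \cite{BrL,Lions}. The maps themselves are never cut off, since this could make $\WW$ infinite.

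\begin{lemma}\label{profiles}
Let $U_j\in H^1_{loc}(\R^d;\HH)$ satisfy $K(U_j)\to T<\infty$. Assume that
\begin{itemize}
\item[(a)] $\sup_j\int|\WW(U_j)|<\infty$, and $\sup_j|\{\rho(U_j)>\eps\}|<\infty$ for every $\eps>0$;
\item[(b)] $\sup_j\sup_{|E|\le\eps}\int_E\WW^-(U_j)$ and $\sup_j\int_{\{\rho(U_j)\le\eps\}}\WW^-(U_j)$ tend to $0$ as $\eps\to0$.
\end{itemize}
Then, along a subsequence, there are at most countably many maps $V^i\in H^1_{loc}(\R^d;\HH)$, points $y^i_j\in\R^d$ and elements $g^i_j\in G$ such that $g^i_jU_j(y+y^i_j)\rightharpoonup V^i(y)$ for a.e.\ $y$, and
\begin{equation}\label{prof}
\sum_iK(V^i)\le T,\quad
\sum_i\int\WW^+(V^i)\le\lim_j\int\WW^+(U_j),\quad
\sum_i\int\WW^-(V^i)\ge\lim_j\int\WW^-(U_j).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the limits in \eqref{prof} exist. Divide $\R^d$ into unit lattice cubes $Q$, and fix $p>2$ with $H^1(Q)\subset L^p(Q)$. By (a), the functions $z_j=\min\{(\rho(U_j)-\eps/2)^+,\eps/2\}$ are bounded in $H^1(\R^d)$, and
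\[
|Q\cap\{\rho(U_j)>\eps\}|\le C_\eps\|z_j\|_{H^1(Q)}^p .
\]
Remove the $N$ cubes on which $\|z_j\|_{H^1(Q)}$ is largest. On each of the others $\|z_j\|^2_{H^1(Q)}\le C_\eps/N$, so the remaining part of $\{\rho(U_j)>\eps\}$ has measure at most $C_\eps N^{1-p/2}$. Now choose distinct cubes $Q^i_j=y^i_j+[0,1)^d$, $i\ge1$, each maximizing $\int_Q\WW^-(U_j)$ among the cubes not yet chosen. The preceding estimate and (b) give
\begin{equation}\label{tight}
\lim_{N\to\infty}\ \sup_j\int_{\R^d\setminus(Q^1_j\cup\dots\cup Q^N_j)}\WW^-(U_j)=0.
\end{equation}
After a diagonal extraction, each sequence $y^i_j-y^l_j$ is either eventually constant or tends to infinity. The first alternative is an equivalence relation on the indices, and we keep one index $i$ from each class.

Let $B$ be a ball with $|B|>2\sup_j|\{\rho(U_j)>1\}|$, and let $m^i_j$ be the mean of $U_j(\cdot+y^i_j)$ on $B$. The Poincar\'e inequality gives $\rho(m^i_j)\le C$. Choose $g^i_j\in G$ with $\|g^i_jm^i_j\|\le C+1$. Then $U^i_j=g^i_jU_j(\cdot+y^i_j)$ is bounded in $H^1_{loc}$, and a subsequence converges weakly to some $V^i$. Apply the Rellich theorem to $\|U^i_j\|$ and to the coordinates of $U^i_j$ in an orthonormal basis. After a further diagonal extraction, $U^i_j(y)$ is bounded and converges coordinatewise to $V^i(y)$ for a.e.\ $y$. Thus $U^i_j(y)\rightharpoonup V^i(y)$ a.e.

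For finitely many retained indices and fixed $R$, the balls $B(y^i_j,R)$ are eventually disjoint. The first two inequalities in \eqref{prof} follow from lower semicontinuity and Fatou's lemma. Finally, $\limsup_j\WW^-(U^i_j)\le\WW^-(V^i)$ a.e., and the functions $\WW^-(U^i_j)$ are uniformly integrable. Hence
\[
\limsup_j\int_{B(y^i_j,R)}\WW^-(U_j)\le\int\WW^-(V^i).
\]
The first $N$ cubes are covered by finitely many such balls, so \eqref{tight} gives the third inequality.
\end{proof}

\subsection{Dimension three and higher}

Let $d\ge3$ and $2^*=\frac{2d}{d-2}$. We assume:
\begin{itemize}
\item[\textbf{(H2)}] $\WW^-(h)=o(\|h\|^{2^*})$, both as $\|h\|\to0$ and as $\|h\|\to\infty$.
\end{itemize}
We set $T=\inf_\A K$, where
\[
\XX=\{U\in L^{2^*}(\R^d;\HH):\nabla U\in L^2,\ \WW(U)\in L^1\},\qquad
\A=\{U\in\XX:P(U)\ge1\}.
\]
By dilation,
\begin{equation}\label{scaling}
K(U)\ge T\,P(U)^{\frac{d-2}{d}}\quad\text{whenever }U\in\XX\text{ and }P(U)>0,
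\end{equation}
with equality exactly when $U$ is a dilate of a minimizer.

\begin{theorem}\label{th3}
Let $d\ge3$. If \textbf{(H1)} and \textbf{(H2)} hold and $\A\ne\emptyset$, then $T$ is attained.
\end{theorem}

\begin{proof}
We have $\WW^-(h)\le C\|h\|^{2^*}$, and $\WW^-(h)\le\eta\|h\|^{2^*}+C_\eta$ for every $\eta>0$. The Sobolev inequality for the scalar function $\|U\|$ shows that $T>0$ and that a minimizing sequence $U_j$ is bounded in $L^{2^*}$. Since $\int\WW^+(U_j)\le\int\WW^-(U_j)$, conditions (a) and (b) of Lemma \ref{profiles} follow. The maps $V^i$ belong to $L^{2^*}$ by Fatou's lemma, and hence to $\XX$. Put $p_i=\max\{P(V^i),0\}$. By \eqref{prof} and \eqref{scaling},
\[
\sum_ip_i^{\frac{d-2}{d}}\le1\le\sum_ip_i .
\]
Since $p^{(d-2)/d}>p$ on $(0,1)$, some $p_i$ equals $1$. The corresponding $V^i$ is a minimizer.
\end{proof}

\subsection{Dimension two}

For $d=2$ we assume:
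\begin{itemize}
\item[\textbf{(H3)}] There is $\delta>0$ such that $\kappa(\eps):=\inf\{\WW(h):\eps\le\rho(h)\le\delta\}>0$ for all $\eps\in(0,\delta)$.
\item[\textbf{(H4)}] For every $\beta>0$ there is $C_\beta$ such that $\WW^-\le C_\beta\exp(\beta\rho^2)$.
\end{itemize}
If $\dim\HH<\infty$ and $G$ is trivial, \textbf{(H3)} is the hypothesis of \cite{BrL} that $0$ is a strict local minimum. We set $T=\inf_\A K$, where now
\begin{align*}
\XX&=\{U\in H^1_{loc}(\R^2;\HH):\nabla U\in L^2,\ \WW(U)\in L^1,\ |\{\rho(U)>\delta\}|<\infty\},\\
\A&=\{U\in\XX:P(U)\ge0,\ \rho(U)\not\equiv0\}.
\end{align*}
Since $\WW=0$ on $Z$, every $U\in\XX$ with $P(U)>0$ belongs to $\A$. For $U\in\XX$ and $0<\eps<\delta$ we have
\begin{equation}\label{level}
|\{\rho(U)>\eps\}|\le|\{\rho(U)>\delta\}|+\frac1{\kappa(\eps)}\int\WW^+(U).
\end{equation}
Under the hypotheses of \cite[Theorem 2]{AS}, with $G$ trivial, $\XX=\{U\in H^1(\R^2;\HH):\WW(U)\in L^1\}$.

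\begin{theorem}\label{th2}
Let $d=2$. If \textbf{(H1)}, \textbf{(H3)} and \textbf{(H4)} hold and $\A\ne\emptyset$, then $T$ is attained.
\end{theorem}

\begin{proof}
Let $U\in\A$. The set $\{\rho(U)>\delta\}$ has positive measure, since otherwise $P(U)<0$. Apply the inequality $\|z\|_{L^2}\le C\|\nabla z\|_{L^1}$ to $z=\min\{(\rho(U)-\delta/2)^+,\delta/2\}$. With the Cauchy--Schwarz inequality and \textbf{(H3)}, this gives
\begin{equation}\label{barrier}
0<|\{\rho(U)>\delta\}|\le CK(U)\,|\{\delta/2<\rho(U)<\delta\}|\le CK(U)\int\WW^+(U).
\end{equation}

Dilate a minimizing sequence so that $|\{\rho(U_j)>\delta\}|=1$. The Trudinger--Moser inequality \cite{Moser} states that $\int_{\{w>0\}}\exp(4\pi w^2)\le C$ whenever $w\ge0$, $|\{w>0\}|\le1$ and $\|\nabla w\|_{L^2}\le1$. We apply it to a fixed multiple of $(\rho(U_j)-\delta)^+$. By \textbf{(H4)}, the functions $\WW^-(U_j)$ are bounded in $L^2$, and they vanish outside $\{\rho(U_j)>\delta\}$. Together with $P(U_j)\ge0$ and \eqref{level}, this proves (a) and (b) of Lemma \ref{profiles}. Moreover, \eqref{barrier} yields
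\[
\int\WW^-(U_j)\ge\int\WW^+(U_j)\ge c>0.
\]

The maps $V^i$ satisfy $|\{\rho(V^i)>\delta\}|\le1$ by lower semicontinuity of $\rho$. Hence $\WW^-(V^i)\in L^1$ as above, and $V^i\in\XX$. Discard those with $\rho(V^i)\equiv0$, for which $\WW(V^i)\equiv0$. By \eqref{prof}, at least one map remains, and the remaining ones satisfy $\sum_iP(V^i)\ge0$. One of them therefore belongs to $\A$, and it has $K(V^i)\le T$.
\end{proof}

\subsection{Radial symmetry}

Put $c_d=1$ for $d\ge3$, and $c_2=0$.

\begin{theorem}\label{thsym}
In Theorems \ref{th3} and \ref{th2}, every minimizer $V$ is radial about some point. Moreover $P(V)=c_d$, and $\rho(V(y))\to0$ as $|y|\to\infty$.
\end{theorem}

\begin{proof}
Every $U\in\A$ satisfies $\WW(U)\not\equiv0$; for $d=2$ this follows from \eqref{barrier}. Since $\WW(U)\in L^1$, the class $\A$ contains no constant, and $T>0$. Given a hyperplane, let $U^\pm\in\XX$ be the even extensions of the restrictions of $U$ to its two sides. Then $K(U^+)+K(U^-)=2K(U)$, and likewise for $P$.

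\smallskip
\emph{Step 1: if $U\in\XX$ and $P(U)>c_d$, then $K(U)>T$.}
Otherwise $K(U)=T$. Let $U^-_s$ and $U^+_s$ be the even extensions from $\{y_1<s\}$ and $\{y_1>s\}$. The set where $K(U_s^-)=T$ is a compact interval $[s_0,s_1]$, possibly a point. In the slab $s_0<y_1<s_1$ the map $U$ is constant, so $\WW(U)=0$ there by integrability. Thus $P(U^-_{s_0})+P(U^+_{s_1})>2c_d$. If $P(U^-_{s_0})>c_d$, then for $s$ slightly smaller than $s_0$ we have $U^-_s\in\A$ and $K(U^-_s)<T$, which is impossible. The other case is symmetric.

It follows that $P(V)=c_d$ for every minimizer $V$. If a hyperplane bisects $K(V)$, it also follows that $K(V^\pm)=T$ and $P(V^\pm)=c_d$.

\smallskip
\emph{Step 2: a minimizer with $V(-y)=V(y)$ is radial.}
Write $y=(r\cos\theta,r\sin\theta,y')$ and $d\mu=r\,dr\,dy'$, and define
\[
\alpha(\theta)=\frac12\int\frac{\|V_\theta\|^2}{r^2}\,d\mu,\quad
\beta(\theta)=\frac12\int\big(\|V_r\|^2+\|\nabla_{y'}V\|^2\big)\,d\mu,\quad
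p(\theta)=-\int\WW(V)\,d\mu .
\]
Almost every $\theta_0$ has the following properties. It is a Lebesgue point of $\alpha,\beta,p$. The restriction of $V$ to $\{\theta=\theta_0\}$ agrees with its trace and is locally $H^1$. This restriction satisfies, with respect to $\mu$, the integrability conditions defining $\XX$. Fix such a $\theta_0$, and set
\[
V^\eps(r,\theta,y')=V(r,\max\{\theta,\theta_0\},y')\qquad\text{for }\theta_0-\eps<\theta<\theta_0-\eps+\pi.
\]
Extend $V^\eps$ evenly to $\R^d$. The axis $\{r=0\}$ has codimension two and is removable, so $V^\eps\in\XX$. Every hyperplane through the origin bisects $K(V)$ and $P(V)$. Hence
\begin{align*}
K(V^\eps)&=T-2\int_{\theta_0-\eps}^{\theta_0}(\alpha+\beta)+2\eps\beta(\theta_0)=T-2\eps\alpha(\theta_0)+o(\eps),\\
P(V^\eps)&=c_d-2\int_{\theta_0-\eps}^{\theta_0}p+2\eps p(\theta_0)=c_d+o(\eps).
\end{align*}

We restore the constraint by an inner variation. The function $\WW(V)$ is even, integrable and nonzero, so it is not a.e.\ constant in the half-space $D=\{\theta_0<\theta<\theta_0+\pi\}$. Choose $X\in C_c^\infty(D;\R^d)$ with $\int\WW(V)\dv X=-1$, and put $V^{\eps,s}=V^\eps\circ(\mathrm{id}+sX)^{-1}$. For small $\eps$ we have $V^\eps=V$ near the support of $X$. A change of variables gives, uniformly in $\eps$,
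\[
P(V^{\eps,s})=P(V^\eps)+s+O(s^2),\qquad K(V^{\eps,s})=K(V^\eps)+O(s).
\]
We can thus choose $s=o(\eps)$ with $P(V^{\eps,s})>c_d$. Then $T\le T-2\eps\alpha(\theta_0)+o(\eps)$, so $\alpha(\theta_0)=0$. Hence $V_\theta=0$ a.e. The same holds in every coordinate plane, and $V$ is radial.

\smallskip
\emph{Step 3: the general case.}
We use successive reflections, as in \cite{Maris}. We prove by descending induction on $n$ that a minimizer which is even in $y_1,\dots,y_n$ is radial about some point. Step 2 covers $n=d$. Let $n<d$, and translate in $y_{n+1}$ so that $\Pi=\{y_{n+1}=0\}$ bisects $K(V)$. The maps $V^\pm$ are even in $y_1,\dots,y_{n+1}$. By Step 1, each is a minimizer, unless $d=2$ and it takes its values in $Z$. So at least one of them, say $V^+$, is a minimizer.

By induction, $V^+(y)=\varphi^+(|y-q^+|)$, with $\varphi^+$ continuous on $(0,\infty)$. A map radial about two distinct points is periodic, and hence constant if $K$ is finite. Therefore $q^+\in\Pi$. In particular, $\rho(V)$ has nonzero trace on $\Pi$. So $V^-$ is also a minimizer, and $V^-(y)=\varphi^-(|y-q^-|)$ with $q^-\in\Pi$.

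The traces of $V^\pm$ agree on $\Pi\setminus\{q^\pm\}$. Put $l=|q^+-q^-|$ and restrict to a line in $\Pi$ containing $q^\pm$. We get $\varphi^\pm(r+l)=\varphi^\mp(r)$ for all $r>0$. If $l>0$, then $\varphi^+$ is periodic and hence constant, which is impossible. Thus $q^+=q^-$ and $\varphi^+=\varphi^-$, and $V$ is radial.

Finally, the profile of $V$ is uniformly continuous on $[1,\infty)$, and each set $\{\rho(V)>\eps\}$ has finite measure. Hence $\rho(V)\to0$ at infinity.
\end{proof}

\section{Ground states asymptotic to a heteroclinic orbit}\label{sec3}

We turn to system \eqref{system}. As in \cite{AS}, we assume that
\begin{equation}\label{lip}
W\in C^2(\R^m;\R),\qquad \nabla W\text{ is Lipschitz, with constant }L.
\end{equation}
Let $e\in C^2(\R^k;\R^m)$ be a bounded solution of $\Delta e=\nabla W(e)$. On $\HH=L^2(\R^k;\R^m)$ we use the effective potential of \cite{AS}:
\[
\WW(h)=\int_{\R^k}\Big(\frac12|\nabla h|^2+f(e,h)\Big),\qquad f(p,h)=W(p+h)-W(p)-\nabla W(p)\cdot h,
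\]
for $h\in H^1$, and $\WW(h)=+\infty$ otherwise. We have $|f(p,h)|\le\frac L2|h|^2$. The functional $\WW$ is $C^1$ on $H^1$, and for $h,g\in H^1$,
\begin{align}
\tfrac12\|\nabla h\|^2&\le\WW(h)+\tfrac L2\|h\|^2,\label{garding}\\
\WW(h+g)&\ge\WW(h)+D\WW(h)g-\tfrac L2\|g\|^2.\label{semiconvex}
\end{align}

The principal case is that of a heteroclinic orbit:
\begin{equation}\label{het}
k=1,\quad W\ge0,\quad e(\pm\infty)=a^\pm,\quad a^-\ne a^+,\quad W(a^\pm)=0,\quad D^2W(a^\pm)>0.
\end{equation}
Then $e$ converges exponentially to $a^\pm$, and $|e'|=\sqrt{2W(e)}$. This quantity never vanishes, by uniqueness for the ODE. Moreover
\[
\WW(h)=E_1(e+h)-E_1(e),\qquad\text{where }E_1(v)=\int_\R\Big(\frac12|v'|^2+W(v)\Big).
\]

For $U\in\XX$, we denote by $e+U$ the map $u(y,t)=e(t)+[U(y)](t)$. By \eqref{garding}, $u-e\in H^1(B_R\times\R^k)$ for every ball $B_R\subset\R^d$. The renormalized energy is
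\[
\EE(u)=\int_{\R^d}\Big(\frac12\|\nabla U\|^2+\WW(U)\Big)=K(U)-P(U).
\]
Let $\mathcal S$ be the set of weak solutions $e+U$ of \eqref{system} with $U\in\XX$ nonconstant. A \emph{ground state} is a minimizer of $\EE$ in $\mathcal S$. No symmetry is imposed.

By \eqref{lip} and elliptic regularity, weak solutions are $C^2$. Two solutions satisfy $|\Delta(u-\bar u)|\le L|u-\bar u|$, and hence
\begin{equation}\label{elliptic}
\|u-\bar u\|_{C^1(B(x,1))}\le C\|u-\bar u\|_{L^2(B(x,2))}.
\end{equation}

\begin{lemma}\label{transfer}
Suppose that $\WW$ satisfies the hypotheses of Theorem \ref{th3} or of Theorem \ref{th2}.
\begin{itemize}
\item[(a)] Ground states exist. If $e+U$ is one, then $U$ is a dilate of a minimizer of $K$ in $\A$.
\item[(b)] If $u=e+U\in\mathcal S$ and $\|U(y)\|\to0$ as $|y|\to\infty$, then $u-e\to0$ as $|x|\to\infty$.
\item[(c)] Assume \eqref{het} and $\WW\ge0$ near $0$. Let $\tilde u\ne e$ be any classical solution with $\tilde u-e\to0$ as $|x|\to\infty$. Then $\EE(\tilde u)\in(-\infty,+\infty]$ is well defined, and $\tilde u\in\mathcal S$ if it is finite.
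\end{itemize}
\end{lemma}

\begin{proof}
(a) We follow the scheme of \cite{BL,BrL,AS}. Let $V(y)=\varphi(|y|)$ be a minimizer. For $\phi\in C_c^\infty(\R^{d+k};\R^m)$ and $\Phi(y)=\phi(y,\cdot)$, put
\[
\Lambda_1(\phi)=\int_{\R^d}D\WW(V)\Phi,\qquad\Lambda_2(\phi)=\int_{\R^d}\langle\nabla V,\nabla\Phi\rangle .
\]
Suppose that $\Lambda_1\equiv0$. Then $D\WW(\varphi(r))=0$ outside a null set. For $r<s$ outside this set, \eqref{semiconvex} gives
\[
|\WW(\varphi(s))-\WW(\varphi(r))|\le\frac L2\|\varphi(s)-\varphi(r)\|^2\le\frac L2(s-r)\int_r^s\|\varphi'\|^2 .
\]
Summing over fine partitions shows that $\WW(V)$ is a.e.\ constant, and hence zero. This is impossible in $\A$, so $\Lambda_1\not\equiv0$.

If $\Lambda_1(\phi)<0$, then $V+s\Phi\in\A$ for small $s>0$, and so $\Lambda_2(\phi)\ge0$. Hence $\Lambda_2=-\lambda\Lambda_1$ for some $\lambda\ge0$. If $\lambda=0$, then $V$ is harmonic with $\nabla V\in L^2$, and thus constant. So $\lambda>0$, and $e+V(\cdot/\sqrt\lambda)\in\mathcal S$.

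Now let $e+U\in\mathcal S$. By Lemma \ref{identities}, $(d-2)K(U)=dP(U)$, so $\EE(e+U)=\frac2dK(U)$. For $d\ge3$, \eqref{scaling} gives
\[
K(U)\ge T^{d/2}\Big(\frac{d-2}{d}\Big)^{(d-2)/2},
\]
with equality exactly for dilates of minimizers. For $d=2$ we have $P(U)=0$. If $\rho(U)\equiv0$, then $U(y)$ is a local minimum of $\WW$ for a.e.\ $y$. So $D\WW(U)=0$, and $U$ is harmonic and constant, which is excluded. Thus $U\in\A$ and $K(U)\ge T$, with equality exactly for minimizers. In both cases the solution constructed above realizes the equality.

(b) Use \eqref{elliptic} with $\bar u=e$. Its right-hand side tends to $0$ as $|y|\to\infty$ by assumption. It also tends to $0$ as $|t|\to\infty$ with $y$ bounded, since $u-e\in L^2(B_R\times\R^k)$.

(c) For $\pm t$ large, the bounded function $w=|\tilde u-a^\pm|^2$ satisfies $\Delta w\ge cw$ with $c>0$. By the maximum principle and \eqref{elliptic}, $\tilde u-e$ and its gradient decay exponentially in $|t|$, uniformly in $y$. Write $\tilde u=e+\tilde U$. Then $\WW(\tilde U)$ is bounded, and $\|\tilde U(y)\|\to0$ by dominated convergence. So $\WW(\tilde U)\ge0$ outside a ball, and $\EE(\tilde u)$ is well defined. If it is finite, then $\nabla\tilde U\in L^2$ and $\WW(\tilde U)\in L^1$. For $d\ge3$, the Sobolev inequality for $(\|\tilde U\|-\eps)^+$ gives $\tilde U\in L^{2^*}$. Hence $\tilde U\in\XX$ in all cases.
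\end{proof}

The class $\A$ is nonempty as soon as $\WW(h_0)<0$ for some $h_0$. Indeed, it contains the map $\min\{1,(R-|y|)^+\}\,h_0$ for large $R$.

\subsection{The case $d\ge3$}

A solution $e^*$ on $\R^k$ is called \emph{minimal} if the effective potential built from $e^*$ is nonnegative. We assume that
\begin{subequations}\label{ass3}
\begin{gather}
\text{every locally uniform limit of translates $e(\cdot+t_n)$, $|t_n|\to\infty$, is minimal,}\label{ass3a}\\
\WW^-(h)=o(\|h\|^{2^*})\quad\text{as }\|h\|\to0,\label{ass3b}\\
\inf\WW<0.\label{ass3c}
\end{gather}
\end{subequations}
Condition \eqref{ass3a} holds for every orbit joining two zeros of a nonnegative potential, whether or not they are degenerate. Condition \eqref{ass3b} holds if $e$ is a local minimizer. So \eqref{ass3} follows from the hypotheses of \cite[Theorem 4]{AS}.

\begin{theorem}\label{th3g}
Let $d\ge3$ and $k\ge1$, and assume \eqref{lip} and \eqref{ass3}. Then a ground state exists. After a translation in $y$, every ground state $u$ has the following properties.
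\begin{itemize}
\item[(i)] $u\in C^2(\R^{d+k};\R^m)$ depends only on $|y|$ and $t$.
\item[(ii)] $u\ne e$, and $u(y,t)-e(t)\to0$ as $|(y,t)|\to\infty$.
\item[(iii)] If \eqref{het} holds and $\WW\ge0$ near $0$, then $\EE(u)\le\EE(\tilde u)$ for every classical solution $\tilde u$ satisfying (ii).
\end{itemize}
\end{theorem}

\begin{proof}
Since $\WW^-(h)\le\frac L2\|h\|^2$, \textbf{(H2)} holds. By Theorem \ref{thsym} and Lemma \ref{transfer}, it only remains to check \textbf{(H1)}.

Let $h_n\rightharpoonup h$ in $\HH$, with $\WW(h_n)$ bounded above. By \eqref{garding}, $g_n=h_n-h$ tends to $0$ weakly in $H^1$ and strongly in $L^2_{loc}$. The inequality $|f(e,h+g)-f(e,h)-f(e,g)|\le L|h||g|$ gives
\[
\WW(h_n)=\WW(h)+\WW(g_n)+o(1).
\]
We must show that $\liminf\WW(g_n)\ge0$.

Fix an integer $N$, and consider the grids $\Gamma_l=\{t:t_i\in2l+2N\mathbb Z\text{ for some }i\}$, $0\le l<N$. A point lies in the open unit neighbourhood of at most $k$ of them. So, for some $l=l(n)$, the squared $H^1$ norm of $g_n$ in this neighbourhood of $\Gamma_l$ is at most $C/N$. Multiplying $g_n$ by $\min\{1,\dist(\cdot,\Gamma_l)\}$ splits it into pieces $g_{n,Q}\in H^1_0(Q)$ on cubes of side $2N$, and
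\[
\WW(g_n)\ge\sum_Q\WW(g_{n,Q})-C/N .
\]

For $p,p^*$ in a bounded set we have $|f(p,g)-f(p^*,g)|\le\omega(|p-p^*|)|g|^2$, where $\omega(0^+)=0$. For $|g|\le1$ this follows from the continuity of $D^2W$, and for $|g|\ge1$ from the bound $2L|p-p^*||g|$. The translates of $e$ are locally precompact. So, by \eqref{ass3a}, $e$ is uniformly close to a minimal solution on every sufficiently distant cube of side $2N$. Given $\eta>0$, it follows that $\WW(g_{n,Q})\ge-\eta\|g_{n,Q}\|^2$ for all cubes not contained in a fixed ball $B$. The other cubes contribute at least $-\frac L2\|g_n\|^2_{L^2(B)}$, which tends to $0$. Hence $\liminf\WW(g_n)\ge-C\eta-C/N$, and we let $\eta\to0$ and then $N\to\infty$.
\end{proof}

In high dimensions we can characterize the heteroclinics for which the minimization problem is solvable. We call $e$ \emph{stable} if $\mathcal Q(h)=\int_\R(|h'|^2+D^2W(e)h\cdot h)\ge0$ for all $h\in H^1$.

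\begin{corollary}\label{cor7}
Let $d\ge7$ and $W\in C^3$, and assume \eqref{lip} and \eqref{het}. Then $K$ has a minimizer in $\A$ if and only if $e$ is stable and does not minimize $E_1$ in $e+H^1$. In that case ground states exist, and they satisfy (i) and (ii) of Theorem \ref{th3g}.
\end{corollary}

\begin{proof}
The class $\A$ is nonempty if and only if $\inf\WW<0$. If $\WW(h)<0$, then $\|h\|_{L^\infty}\le C\|h\|$ by \eqref{garding}. For stable $e$, Taylor's formula then gives $\WW^-(h)\le C\|h\|^3$ near $0$. As $2^*<3$, \eqref{ass3b} holds. Conversely, suppose that $\mathcal Q(h)<0$, and take $U=\eps\chi(y)h$ with $0\ne\chi\in C_c^\infty(\R^d)$. Both $K(U)$ and $P(U)$ are positive and of order $\eps^2$. By \eqref{scaling} we get $T=0$, which is not attained.
\end{proof}

\subsection{The case $d=2$}

Let $e$ be a heteroclinic orbit as in \eqref{het}, and write $e_\tau=e(\cdot-\tau)$. We assume that, for some $\delta>0$,
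\begin{subequations}\label{ass2}
\begin{gather}
E_1(v)>E_1(e)\quad\text{if }v\in e+H^1,\ \|v-e\|\le\delta,\text{ and $v$ is not a translate of $e$},\label{strict}\\
E_1(v)<E_1(e)\quad\text{for some }v\in e+H^1.\label{notglobal}
\end{gather}
\end{subequations}

\begin{remark}
The hypotheses of \cite[Theorem 9]{AS} imply \eqref{ass2}. To see this, let $E_1(v)\le E_1(e)$ with $\|v-e\|$ small. By \eqref{garding}, $v-e$ is uniformly small. The equivariant orbit $e$ crosses the hyperplane of symmetry of $W$ transversally at $t=0$, so $v$ meets it at some small time $t_0$. Reflecting the two halves of $v(\cdot+t_0)$ gives equivariant maps $v^\pm$ close to $e$, with $E_1(v^+)+E_1(v^-)\le2E_1(e)$. Hence $v^\pm=e$ and $v=e_{t_0}$.
\end{remark}

We take for $G$ the group of maps $h\mapsto(e+h)(\cdot-\tau)-e$, $\tau\in\R$, so that $Z=\{e_\tau-e:\tau\in\R\}$. The function $\tau\mapsto\|e_\tau-e\|$ is continuous, vanishes only at $0$, and tends to infinity with $|\tau|$. Thus $Z$ meets closed balls in compact sets. In particular, $Z$ is sequentially weakly closed and the distance $\rho$ is attained.

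\begin{theorem}\label{th2g}
Let $d=2$, and assume \eqref{lip}, \eqref{het} and \eqref{ass2}. Then a ground state exists. After a translation in $\R^3$, every ground state $u$ has the following properties.
\begin{itemize}
\item[(i)] $u\in C^2(\R^3;\R^m)$ depends only on $|y|$ and $t$.
\item[(ii)] $u\ne e$, and $u(y,t)-e(t)\to0$ as $|(y,t)|\to\infty$.
\item[(iii)] $\EE(u)\le\EE(\tilde u)$ for every classical solution $\tilde u$ satisfying (ii).
\end{itemize}
\end{theorem}

The proof uses three lemmas. The first is a standard compactness property.

\begin{lemma}\label{strong}
Let $v_n\in e+H^1$ converge to $e$ locally uniformly, with $\limsup E_1(v_n)\le E_1(e)$. Then $\|v_n-e\|\to0$.
\end{lemma}

\begin{proof}
Choose $b,c>0$ such that $W(p)\ge c|p-a^\pm|^2$ for $|p-a^\pm|\le2b$. Let $\eta(S)$ be the action of $e$ on $\{|t|>S\}$. By lower semicontinuity on $[-S,S]$, the action of $v_n$ on $\{|t|>S\}$ is at most $\eta(S)+o(1)$. For $S$ large and then $n$ large, $|v_n(\pm S)-a^\pm|<b$. Going from distance $b$ to distance $2b$ from $a^\pm$ costs at least $\sqrt{2c}\,b^2$, so the tails of $v_n$ stay within $2b$ of $a^\pm$. Consequently $\limsup_n\int_{\pm t>S}|v_n-a^\pm|^2\le\eta(S)/c$. Letting $S\to\infty$ concludes the proof.
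\end{proof}

Next we construct the calibration. Put
\[
\ell(s)=\int_{-\infty}^s|e'|^2,\qquad\Omega_\eps=\{(s,p)\in\R\times\R^m:|p-e(s)|<\eps\},
\]
so that $\ell(+\infty)=E_1(e)$. We keep the variable $s$ because a locally minimizing orbit may cross itself. The \emph{length} of a Lipschitz path $(\sigma,\gamma)$ in $\Omega_\eps$ is defined as $\int\sqrt{2W(\gamma)}\,|\dot\gamma|$.

\begin{lemma}\label{calib}
Assume \eqref{het} and $\WW\ge0$ near $0$. There are $\eps>0$ and $\Psi:\Omega_\eps\to\R$ such that
\begin{itemize}
\item[(a)] $\Psi(s,e(s))=\ell(s)$ for every $s$;
\item[(b)] $|\Psi(s,p)-\Psi(s',p')|$ is at most the length of any path joining $(s,p)$ to $(s',p')$ in $\Omega_\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Psi(s,p)$ be the infimum of $\ell(s_0)+\text{length}$, over all $s_0\in\R$ and all paths from $(s_0,e(s_0))$ to $(s,p)$ in $\Omega_\eps$. Property (b) and the inequality $\Psi(s,e(s))\le\ell(s)$ are immediate.

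Suppose that (a) fails along a sequence $\eps_n\to0$. Then some path $(\sigma,\gamma)$ in $\Omega_{\eps_n}$, from $(s_0,e(s_0))$ to $(s_1,e(s_1))$, has length less than $\ell(s_1)-\ell(s_0)$. Replace its parameter $\lambda$ by a time $t$ with
\[
\frac{dt}{d\lambda}=\Big(\frac{|\dot\gamma|^2+\nu}{2W(\gamma)+\nu}\Big)^{1/2},\qquad\nu>0.
\]
The action of $\gamma$ is then at most $\int\sqrt{(2W(\gamma)+\nu)(|\dot\gamma|^2+\nu)}\,d\lambda$, which is less than $\ell(s_1)-\ell(s_0)$ for small $\nu$. Attach the tails $e|_{(-\infty,s_0]}$ and $e|_{[s_1,\infty)}$. We obtain Lipschitz maps $v_n\in e+H^1$ and $\sigma_n:\R\to\R$ with
\[
E_1(v_n)<E_1(e),\qquad|v_n-e(\sigma_n)|<\eps_n,\qquad\sigma_n(\pm\infty)=\pm\infty.
\]
We claim that, after translations, $v_n\to e$ locally uniformly. By Lemma \ref{strong}, this will contradict the local minimality of $e$.

Fix $S>0$. Let $J_n$ be an interval on which $\sigma_n$ goes from $-S$ to $S$ while staying in $[-S,S]$. Since $e'\ne0$, for large $n$ the implicit function theorem gives a Lipschitz function $\theta_n$ on $J_n$ with
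\[
(v_n-e(\theta_n))\cdot e'(\theta_n)=0,\qquad|\theta_n-\sigma_n|\le C_S\eps_n.
\]
Differentiating, we find $v_n'\cdot e'(\theta_n)=\theta_n'\big(|e'(\theta_n)|^2-(v_n-e(\theta_n))\cdot e''(\theta_n)\big)$. As $W(e)=\frac12|e'|^2$, it follows that, a.e.\ on $J_n$,
\[
\frac12|v_n'|^2+W(v_n)\ge(1-C_S\eps_n)\,|e'(\theta_n)|^2\,\frac{(\theta_n')^2+1}{2}.
\]
Now let $S=S_n\to\infty$ so slowly that this construction applies and $C_{S_n}\eps_n\to0$. We have
\[
\int_{J_n}|e'(\theta_n)|^2\theta_n'=\int_{J_n}(\ell\circ\theta_n)'\to E_1(e).
\]
Since $\frac12((\theta_n')^2+1)=\theta_n'+\frac12(\theta_n'-1)^2$ and $E_1(v_n)<E_1(e)$, we deduce that
\[
\int_{J_n}|e'(\theta_n)|^2(\theta_n'-1)^2\to0 .
\]

Translate time so that $\theta_n(0)=0$, and fix $A>0$. Let $I_n$ be the largest interval in $J_n\cap[-A,A]$ which contains $0$ and on which $|\theta_n|\le A+1$. There $|e'(\theta_n)|$ is bounded below, so $\sup_{I_n}|\theta_n(t)-t|\to0$. Since $|\theta_n|\to\infty$ at the ends of $J_n$, this forces $I_n=[-A,A]$ for large $n$. Thus $v_n\to e$ uniformly on $[-A,A]$, as claimed.
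\end{proof}

The last lemma shows that the layer cannot drift.

\begin{lemma}\label{nodrift}
Assume \eqref{het} and $\WW\ge0$ near $0$. Let $u=e+U\in\mathcal S$, where $U$ is radial and $\rho(U)\to0$ at infinity. Then there is $\tau_\infty\in\R$ such that $\|u(y,\cdot)-e_{\tau_\infty}\|\to0$ as $|y|\to\infty$.
\end{lemma}

\begin{proof}
Write $u=u(r,t)$ and $U=U(r)$, with $r=|y|$. Since $U\in\XX$,
\begin{equation}\label{finite}
\int_1^\infty\big(\|U'(r)\|^2+|\WW(U(r))|\big)\,dr<\infty .
\end{equation}
For integers $n\ge1$, choose $\tau(n)$ with $\|u(n,\cdot)-e_{\tau(n)}\|=\rho(U(n))$. By \eqref{finite}, $\sup_{|r-n|\le3}\|U(r)-U(n)\|\to0$, and therefore $\tau(n+1)-\tau(n)\to0$. Extend $\tau$ by linear interpolation, and set $h(r,t)=u(r,t)-e(t-\tau(r))$. Using \eqref{elliptic} with $\bar u=e_{\tau(r)}$, we get
\[
\|h(r,\cdot)\|+\|h(r,\cdot)\|_{L^\infty}\to0\quad\text{as }r\to\infty .
\]
It remains to prove that $\tau$ converges.

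For large $r$ we may define the locally Lipschitz function
\[
\psi(r,t)=\Psi\big(t-\tau(r),u(r,t)\big).
\]
As $W\ge0$, \eqref{lip} implies $|\nabla W|^2\le2LW$, so $\sqrt{2W}$ is $\sqrt L$-Lipschitz. Lemma \ref{calib}, applied to a straight segment, gives
\[
|\psi(r,t)-\ell(t-\tau(r))|\le|h|\,\big(|e'(t-\tau(r))|+\sqrt L\,|h|\big).
\]
Hence $\psi(r,-\infty)=0$ and $\psi(r,+\infty)=E_1(e)$. Since $\int_\R(\ell(t-\tau)-\ell(t))\,dt=-\tau E_1(e)$, we also obtain
\begin{equation}\label{position}
M(r):=\int_\R\big(\psi(r,t)-\ell(t)\big)\,dt=-E_1(e)\,\tau(r)+o(1).
\end{equation}

At a point where $\psi$ is differentiable, Lemma \ref{calib}(b) gives $|\partial_\nu\psi|\le\sqrt{2W(u)}\,|\partial_\nu u|$ for every $\nu\in\R^2$. So $\partial_\nu u\mapsto\partial_\nu\psi$ is a well defined linear form on the range of $Du$, of norm at most $\sqrt{2W(u)}$. That is, there is $q\in\R^m$ with
\[
\psi_r=q\cdot u_r,\qquad\psi_t=q\cdot u_t,\qquad|q|^2\le2W(u).
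\]
It follows that
\begin{equation}\label{key}
|\psi_r-u_t\cdot u_r|\le\frac12|u_r|^2+\frac12|q-u_t|^2\le\frac12|u_r|^2+\frac12|u_t|^2+W(u)-\psi_t .
\end{equation}
Moreover $|\nabla\psi|\le\frac12|\nabla u|^2+W(u)$, which is integrable on strips $[r_1,r_2]\times\R$. So $M$ is locally absolutely continuous, and $M'=\int_\R\psi_r\,dt$.

We integrate \eqref{key} in $t$. For a.e.\ $r$ we have $\int_\R\psi_t\,dt=E_1(e)$, and $\int_\R u_t\cdot u_r\,dt=0$ by Lemma \ref{identities}. Therefore
\[
|M'(r)|\le\frac12\|U'(r)\|^2+\WW(U(r)).
\]
By \eqref{finite}, $M$ has a finite limit. By \eqref{position}, so does $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2g}]
Condition \textbf{(H1)} was checked in the proof of Theorem \ref{th3g}, using only \eqref{lip} and \eqref{ass3a}. Condition \textbf{(H4)} holds because $\WW\ge-E_1(e)$, and $\A\ne\emptyset$ by \eqref{notglobal}.

By \eqref{strict}, $\WW\ge0$ on $\{\rho\le\delta\}$. If \textbf{(H3)} failed, there would be $h_n$ with $\eps\le\rho(h_n)\le\delta$ and $\WW(h_n)\to0$. Acting by $G$, we may assume $\|h_n\|\le\delta$. By \eqref{garding}, a subsequence converges weakly in $H^1$ and locally uniformly to some $h$, with $\|h\|\le\delta$ and $\WW(h)\le0$. By \eqref{strict}, $e+h=e_\tau$ for some $\tau$. Lemma \ref{strong}, applied to $e_\tau$, gives $\rho(h_n)\to0$, a contradiction.

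By Lemma \ref{transfer}(a) and Theorem \ref{thsym}, ground states exist, and for each ground state $e+U$ the map $U$ is radial about a point and satisfies $\rho(U)\to0$. The set $\mathcal S$ and the energy $\EE$ are invariant under translations of $\R^3$. By Lemma \ref{nodrift}, we can therefore arrange that (i) holds and that $\|U(y)\|\to0$. Parts (b) and (c) of Lemma \ref{transfer} give (ii) and (iii).
\end{proof}

We finish by showing that local minimality, which suffices for $d\ge3$, does not suffice for $d=2$.

\begin{proposition}\label{counter}
There are $W\in C^\infty(\R^2)$ and $e$ satisfying \eqref{lip}, \eqref{het} and \eqref{notglobal}, with $\WW\ge0$ near $0$, for which $u=e$ is the only classical solution of \eqref{system} in $\R^3$ such that $u-e\to0$ at infinity.
\end{proposition}

\begin{proof}
Choose smooth functions $W_0,\eta,\zeta$ on $\R$ as follows:
\begin{itemize}
\item $W_0$ is even, $W_0(s)=\frac12(1-s^2)^2$ on $[-1,1]$, $W_0'>0$ on $(1,\infty)$, and $W_0''$ is bounded;
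\item $\eta=0$ on $(-\infty,\frac12]$, $\eta'>0$ on $(\frac12,1)$, and $\eta=1$ on $[1,\infty)$;
\item $\zeta\not\equiv0$ is supported in $(-\frac14,\frac14)$, and $0\le\zeta\le W_0/2$.
\end{itemize}
Set
\[
W(u_1,u_2)=W_0(u_1)+W_0(u_2)-\eta(u_1)\zeta(u_2),\qquad e(t)=(\tanh t,\tanh t).
\]
Then \eqref{lip} and \eqref{het} hold. If $\|h\|$ is small and $\WW(h)\le0$, then $\|h\|_{L^\infty}<\frac18$ by \eqref{garding}, and the coupling term vanishes along $e+h$. As $\tanh$ minimizes the scalar action, $\WW\ge0$ near $0$. For large $\tau$, the map $(\tanh(\cdot+\tau),\tanh)$ has smaller action than $e$, which gives \eqref{notglobal}.

\smallskip
\emph{Claim: if $w\in C^2(\R^3;(-1,1))$ satisfies $\Delta w\le W_0'(w)$ and $w-\tanh t\to0$ at infinity, then $w=\tanh t$.}

Write $w=\tanh(t+\phi)$ and $F=1-w^2$. The inequality becomes $\Delta\phi\le2w(|\nabla\phi|^2+2\phi_t)$. Hence
\[
\dv(F^2\nabla\phi)\le-2wF^2|\nabla\phi|^2\le2F^2|\nabla\phi|^2,
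\]
and $\omega=\exp(-2\phi)$ satisfies $\dv(F^2\nabla\omega)\ge0$. For large $t$ we have $\Delta(1-w)\ge3(1-w)$, so $1-w\le C\exp(-\sqrt3\,t)$ by the maximum principle. Thus $F\omega=\exp(2t)(1-w)^2$ decays exponentially as $t\to\pm\infty$, uniformly in $y$.

We now use the Liouville theorem of \cite{BCN}, in the form given in \cite[Proposition 2.1]{AC}: if $F>0$ is locally bounded, $\omega\in H^1_{loc}$ satisfies $\omega\dv(F^2\nabla\omega)\ge0$, and $\int_{B(0,R)}(F\omega)^2\le CR^2$ for $R>1$, then $\omega$ is constant. So $\phi$ is constant, and the condition at infinity gives $\phi=0$. This proves the claim.

\smallskip
Let $u$ be a solution with $u-e\to0$. For $|u_i|\ge1$ we have $\partial_iW(u)=W_0'(u_i)$, so the weak and strong maximum principles give $|u_i|<1$. Since
\[
\Delta u_1=W_0'(u_1)-\eta'(u_1)\zeta(u_2)\le W_0'(u_1),
\]
the claim gives $u_1=\tanh t$, and hence $\eta'(u_1)\zeta(u_2)\equiv0$. Wherever $\eta(u_1)\ne0$ we then have $\zeta(u_2)=0$, and so $\zeta'(u_2)=0$ because $\zeta\ge0$. Thus $\Delta u_2=W_0'(u_2)$, and the claim gives $u_2=\tanh t$.
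\end{proof}

\begin{remark}
Add $\eps\exp(-(u_1-u_2)^{-2})$ to this potential. For small $\eps>0$ the same orbit $e$ satisfies \eqref{ass2}, so Theorem \ref{th2g} provides a ground state. The new potential is not invariant under the reflection exchanging $a^\pm$. The kernel of the linearized operator at $e$ contains both $(\tanh',0)$ and $(0,\tanh')$. So the symmetry and the nondegeneracy used in \cite{AS} both fail in this example.
\end{remark}

\appendix
\section{Pohozaev and Hamiltonian identities}

Both identities below are of a classical type (see \cite{BL,Gui}, and \cite[Appendix A]{AS} for the radial case of the first). We prove them in the class $\XX$.

\begin{lemma}\label{identities}
Assume \eqref{lip}, and let $u=e+U$ be a weak solution of \eqref{system} with $U\in\XX$. Then
\[
(d-2)K(U)=dP(U).
\]
If moreover \eqref{het} holds and $U$ is radial, then $\int_\R u_r\cdot u_t\,dt=0$ for a.e.\ $r>0$.
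\end{lemma}

\begin{proof}
Let $\xi=u-e$. For every $R$ we have $\xi\in H^1(B_R\times\R^k)$, and $|\Delta\xi|\le L|\xi|$. So, for $\chi\in C_c^\infty(\R^d)$, both $\chi\xi$ and $\Delta(\chi\xi)$ belong to $L^2(\R^{d+k})$. Hence $\xi\in H^2(B_R\times\R^k)$ for every $R$.

Given $X\in C_c^\infty(\R^d;\R^d)$, we may therefore test the equation $\Delta\xi=\nabla_hf(e,\xi)$ with $X\cdot\nabla_y\xi$. After an integration by parts in $y$, we get
\[
\int_{\R^d}\sum_{i,j}\partial_iX_j\,\langle\partial_iU,\partial_jU\rangle=\int_{\R^d}\dv X\,\Big(\frac12\|\nabla U\|^2+\WW(U)\Big).
\]
Take $X=\chi(y/R)\,y$ with $\chi=1$ near $0$, and let $R\to\infty$. Dominated convergence gives $2K(U)=d\,(K(U)-P(U))$, which is the first identity.

Under \eqref{het}, $u_t=e'+\xi_t$ belongs to $H^1(B_R\times\R)$, and $\nabla W(u)\in L^2(B_R\times\R)$. Test \eqref{system} with $\chi(|y|)u_t$, where $\chi$ is smooth, constant near $0$ and zero near infinity:
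\[
\int_{\R^{d+1}}\chi'\,u_r\cdot u_t+\int_{\R^{d+1}}\chi\,\partial_t\Big(\frac12|\nabla u|^2+W(u)\Big)=0.
\]
The second integral vanishes, because the energy density and its $t$-derivative are integrable on $B_R\times\R$. Since $\chi'$ can be any function in $C_c^\infty(0,\infty)$, the second identity follows.
\end{proof}

\end{document}
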